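\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\MM}{{\cal M}^2}
\newcommand{\mn}{{\rm min}}
\newcommand{\rh}{{\rm rhn}}
\renewcommand{\arraystretch}{1.3}

\title{\bf Bounds at all energies on bilepton pair production in the
$\mbox{SU(3)}_C\otimes\mbox{SU(3)}_L\otimes\mbox{U(1)}_N$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tree-level bounds on the pair production of the new gauge bosons of the
3-3-1 models are derived. They hold at every energy above threshold. When the
exchanged lepton is light, we find the best lower bound that is independent of
the trilinear couplings and of the $Z_2$ boson. We use it to compare the
minimal model with the model with right-handed neutrinos, keeping the $Z$--$Z'$
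mixing exactly. For equal bilepton masses above $4m_W$, the unpolarized
$e^+e^-\to Y^+Y^-$ cross section of the latter exceeds that of the former by
{\it less than $7\%$}, so the order-of-magnitude excess reported earlier does
not occur. The minimal model is ahead by {\it more than two orders} for
$Y^+Y^-$ with right-handed electrons, and for $X\bar X$ with unpolarized beams.
We also obtain a lower bound for the bilepton doublet which holds for any
charge embedding and any masses of the $Z_2$ and the exotic fermions.
\end{abstract}

PACS number(s): 12.60.Cn, 13.66.Hk, 13.88.+e, 14.70.Pw.

\section{Introduction}

The standard model (SM) describes collider data very well, but it does not say
why there are three generations. The models with gauge group
$\mbox{SU(3)}_C\otimes\mbox{SU(3)}_L\otimes\mbox{U(1)}_N$ (3-3-1
models)~\cite{svs,pp,fr,flt} offer an answer, because their anomalies cancel
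between the generations. The best known versions are the minimal
model~\cite{pp,fr} and the model with right-handed (RH) neutrinos~\cite{flt}.
Each contains a new neutral boson $Z_2$ and a doublet $(X,Y)$ of vector
bileptons. In the minimal model the LHC data require the doubly charged
bilepton to be heavier than about 1.3~TeV~\cite{cal}, and the high-luminosity
run can reach about 2~TeV~\cite{cfh}.

Pair production of bileptons tests the non-abelian couplings of the new gauge
group. It was studied for generic bileptons in~\cite{cd}. Long and
Soa~\cite{ls} derived the trilinear gauge boson couplings (TGC's) of the two
models and applied them to $e^+e^-$ collisions. From plots at selected values
of the $Z_2$ mass they concluded that the cross sections with RH neutrinos can
be ten times those of the minimal model. Later work treated the quartic
couplings~\cite{binh}, helicity amplitudes in versions without exotic
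charges~\cite{hel}, and the separation of the two models through their $Z_2$
bosons~\cite{rcs}. Polarized beams have been proposed for detecting virtual
bileptons~\cite{pol}. Pair production at hadron colliders has been calculated
in~\cite{dion,rcs2,cz,cal,cfh}. These predictions depend on the masses of the
$Z_2$ and of the exotic fermions, and they are evaluated at benchmark points or
by scans. The closest parameter-independent result known to us is due to
Bl\"umlein, Boos and Kryukov~\cite{bbk}. They minimized the cross section for
vector leptoquark pairs over four anomalous couplings, without fermion
exchange, and found a minimum proportional to $\beta^7$ near threshold, where
$\beta$ is the velocity of the produced boson.

Our purpose is to obtain inequalities that hold at all energies and masses. The
starting point is the helicity amplitudes for $W$ pairs given by Hagiwara,
Peccei, Zeppenfeld and Hikasa~\cite{hpz}, together with their observation that
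TGC's affect only the $J=1$ partial wave. We sum the remaining waves in closed
form and bound the sum from below. This gives a minimum proportional to $\beta$,
which is close enough to the actual cross sections to decide the comparison
between the models. A second projection, in helicity space, removes the
dependence on the exchanged fermion and covers the versions with heavy leptons.

The models and their couplings are recalled in Sec.~2. The bounds are derived
in Sec.~3. In Sec.~4 we combine them into the comparison
(\ref{A})--(\ref{D}) and give some numerical values.

\section{An outline of the 3-3-1 models}

We use a notation that covers all charge embeddings (see, e.g.,
\cite{bur,cz}):
\be
Q=T_3+\frac{b}{\sqrt3}\,T_8+N,\qquad
D_\mu=\partial_\mu-ig\,(T_aW^a_\mu+\zeta NB_\mu),\qquad
\zeta^2=\frac{3t_W^2}{3-b^2t_W^2}.
\ee
Here $s_W,c_W,t_W$ are the sine, cosine and tangent of the weak angle. The
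left-handed leptons form triplets $(\nu,e,E)_L$. A particle couples to the
neutral fields $(W^3,W^8,B)$ with strength $g$ times its charge vector
$(T_3,T_8,\zeta N)$. We write $\mu_i$ for the charge vectors of a triplet with
$N=0$, so that $\mu_i\cdot\mu_j=\frac12\delta_{ij}-\frac16$, and we put
$\hat n=(0,0,1)$. The two new complex gauge bosons $V_1,V_2$ have
\be
r_1=\mu_1-\mu_3,\quad Q_{V_1}=\tfrac12(b+1);\qquad
r_2=\mu_2-\mu_3,\quad Q_{V_2}=\tfrac12(b-1).
\ee
Their vertices with the neutral bosons have the Yang--Mills form. The
strengths are the components of $g\,r_i$ and are listed in Table~1. For
$b=-3$ and $b=-1$ they are the couplings of~\cite{ls}, up to sign conventions.

\begin{table}[htb]
\centering
\caption{Trilinear couplings of $V_1$ ($T_3=\frac12$) and $V_2$
($T_3=-\frac12$).}
\begin{tabular}{|c|c|}\hline\hline
Vertex & coupling constant$/g$\\ \hline\hline
$\gamma V\bar V$ & $s_WQ_V$\\ \hline
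$ZV\bar V$ & $(T_3-s_W^2Q_V)/c_W$\\ \hline
$Z'V\bar V$ & $\frac12\sqrt{3-b^2t_W^2}$\\ \hline
\end{tabular}
\end{table}

The symmetry is broken by three scalar triplets. The $i$-th one has a vacuum
expectation value (VEV) $v_i/\sqrt2$ in its $i$-th component, whose charge
vector is $h_i=\mu_i+\zeta N_i\hat n$. These vectors satisfy $h_1+h_2+h_3=0$.
The masses and the neutral mass matrix are
\be
m_W^2=\frac{g^2}{4}(v_1^2+v_2^2),\qquad
M_{V_i}^2=\frac{g^2}{4}(v_i^2+v_3^2),\qquad
\MM=g^2\sum_iv_i^2\,h_ih_i^T .
\label{mass}
\ee
The eigenvalues of $\MM$ are $0,m_1^2,m_2^2$ and belong to $\gamma,Z_1,Z_2$.
Let $M$ be the mass of the boson $V$ being produced, and put
\be
\epsilon_i=\frac{g^2v_i^2}{4M^2},\qquad
\epsilon=\epsilon_1+\epsilon_2=\frac{m_W^2}{M^2},\qquad
y=\frac{4M^2}{s},\qquad u=\beta^2=1-y .
\ee
In the estimates for the two specific models we assume
\be
\tfrac14\le t_W^2<\tfrac13,\qquad \epsilon\le\tfrac18 ,
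\label{range}
\ee
which covers $0.20\le s_W^2<0.25$ and $M\ge230$~GeV.

Consider an electron of definite chirality, with charge vector $w$. The three
$s$-channel diagrams for $e^-e^+\to V\bar V$ have a common Lorentz structure,
and their total coefficient is
\be
\kappa=2s\;r\cdot(s-\MM)^{-1}w\equiv n+\frac y4\,\xi,\qquad n=2\,r\cdot w .
\label{kappa}
\ee
We have $n=1$ if this electron can emit $V$ and turn into another lepton, and
$n=0$ if it does not couple to $V$. Let $\Pi$ project on the plane orthogonal
to the photon. On each eigenvector one checks that
\[
s(s-\MM)^{-1}-1=\frac{s\MM-m_1^2m_2^2\,\Pi}{(s-m_1^2)(s-m_2^2)} .
\]
Since $2r\cdot\Pi w=n+2s_W^2Q_V$, this gives
\be
\xi=\frac{s\left[s\,\xi_\infty-(n+2s_W^2Q_V)\,m_1^2m_2^2/M^2\right]}
{(s-m_1^2)(s-m_2^2)},\qquad
\xi_\infty=8\sum_i\epsilon_i\,(r\cdot h_i)(h_i\cdot w).
\label{xi}
\ee
The $Z$--$Z'$ mixing is included in (\ref{xi}) without approximation.

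\subsection{The minimal model}

Here $b=-3$, $E=e^c$, $V_1=Y^-$ and $V_2=X^{--}$. The electrons have
$w_L=\mu_2$ and $w_R=-\mu_3$. Therefore
\be
Y^-:\quad (n_L,n_R)=(0,1);\qquad\qquad X^{--}:\quad (n_L,n_R)=(1,1).
\label{nmin}
\ee
The $Y$ boson connects $\nu_L$ with $(e^c)_L$~\cite{pp,fr}, so neutrino exchange
acts on the {\it right-handed} electron. In~\cite{ls} this diagram was given
the same chirality as in $W$ pair production. The distinction is essential for
polarized beams.

The model also has a scalar sextet, whose VEV carries the charge vector
$\mu_2+\mu_3=-h_1$. In $m_W^2$, $M_Y^2$ and $\MM$ it only shifts $v_1^2$, and we
absorb it there. Its additional contribution to $M_X^2$ will not be needed.

For $Y^+Y^-$ production by left-handed electrons, (\ref{xi}) gives
$\xi_\infty=\frac23(\epsilon_3-\epsilon_1)$, where $\epsilon_1+\epsilon_3=1$.
The eigenvalue $m_1^2$ is at most the diagonal element
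$(\MM)_{ZZ}=m_W^2/c_W^2$. Hence $2s_W^2m_1^2/M^2\le2\epsilon/3$ and
$m_1^2/s\le\epsilon/3$, and we find
\be
|\xi_L^{\mn}|\le\frac{2}{3-\epsilon}\;\frac{s+\epsilon m_2^2}{|s-m_2^2|}.
\label{ximin}
\ee

\subsection{The model with RH neutrinos}

Now $b=-1$, $E$ is a light neutral lepton, $V_1=X^0$ and $V_2=Y^-$. The
electrons have $w_L=\mu_2-\zeta\hat n/3$ and $w_R=-\zeta\hat n$, so that
\be
Y^-:\quad (n_L,n_R)=(1,0);\qquad\qquad X^{0}:\quad (n_L,n_R)=(0,0).
\label{nrh}
\ee
The scalar charges are $N_i=(-\frac13,\frac23,-\frac13)$. With $a=3-t_W^2$ the
required scalar products are
\be
h_1^2=h_3^2=\frac1a,\quad h_2^2=\frac{1+t_W^2}{a},\quad
h_1\cdot h_3=-\frac{1-t_W^2}{2a},\quad
h_1\cdot w=h_3\cdot w=-\frac{h_2\cdot w}{2}=-\frac qa ,
\ee
where $q_L=\frac12(1-t_W^2)$ and $q_R=-t_W^2$. Put
$\eta=\epsilon_1\epsilon_2+\epsilon_1\epsilon_3+\epsilon_2\epsilon_3$. The trace
and the second invariant of $\MM$ give $m_1^2m_2^2=4M^4(1+t_W^2)\eta/a$ and
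\be
\Delta\equiv\frac{a\,(s-m_1^2)(s-m_2^2)}{s^2}
=a-y\left[\epsilon_1+\epsilon_3+(1+t_W^2)\epsilon_2\right]
+\tfrac14(1+t_W^2)\,\eta y^2 .
\ee
For $Y$ production, $n-2s_W^2=2q/(1+t_W^2)$ for both chiralities. Thus
(\ref{xi}) factorizes for both bosons:
\be
\xi_{L,R}=q_{L,R}\,\Phi,\qquad
\Phi_Y=\frac{4+4\epsilon_2-2\eta y}{\Delta},\qquad
\Phi_X=\frac{4(\epsilon_3-\epsilon_1)}{\Delta}.
\label{Phi}
\ee

In this model $m_2\simeq2M/\sqrt a\simeq1.2M$, so the $Z_2$ lies below the pair
threshold~\cite{rcs}. This makes $\Phi$ bounded, as we now show explicitly.

For $Y$ we have $\epsilon_2+\epsilon_3=1$ and
$\epsilon_1+\frac78\epsilon_2\le\eta\le\epsilon$. Let
$\delta=y(\epsilon_1+\epsilon_2/3)$. The numerator of $\Phi_Y$ equals
$4(1+\epsilon)-4\epsilon_1-2\eta y$, so it lies between $4(1-\epsilon y/2)$ and
$4(1+\epsilon)(1-\delta)$. Because $a-y\ge\frac53$, the denominator obeys
\[
(a-y)(1-\delta)\le a-y-\delta\le\Delta\le a-y+\epsilon y/3
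\le a(1-\epsilon y/2).
\]
For $X$ we have $\epsilon_1+\epsilon_3=1$ and
$\Delta\ge a-y-\frac43\epsilon\ge(a-y)/(1+\epsilon)$. Consequently
\be
\Phi_Y\ge\frac4a,\qquad
0<\Phi_{X,Y}\le\frac{4(1+\epsilon)}{a-y}\le\frac{12(1+\epsilon)}{8-3y}.
\label{Phib}
\ee
In the range (\ref{range}) it follows that
\be
\tfrac12\le q_L\Phi_Y\le1,\qquad q_R^2\le\tfrac19,\qquad
q_L^2+q_R^2\le\tfrac29 .
\label{xirh}
\ee

\section{Bilepton pair production at lepton colliders}

We work at tree level with on-shell bileptons, and we neglect the masses and
Yukawa couplings of the ordinary leptons. The results therefore apply to muon
beams as well. Let $\vartheta$ be the angle between the electron and $V$, and
put $x=\cos\vartheta$ and $D=1+u-2\beta x=-4t/s$.

The diagrams have the same Lorentz structure as those for $e^-e^+\to W^-W^+$,
and the lepton vertex has the same strength $g/\sqrt2$. We can thus take the
amplitudes from~\cite{hpz}. For a left-handed electron and boson helicities
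$(\tau,\tau')$ they are, up to a constant phase for each helicity state,
\be
{\cal A}_{\tau\tau'}=\frac{g^2}{\sqrt2}
\left(n\,T_{\tau\tau'}+\kappa\,S_{\tau\tau'}\right).
\label{amp}
\ee
Here $T$ is the exchange of a massless lepton and $S$ is the $s$-channel
exchange. Both are given in Table~2. The amplitudes for a right-handed electron
follow by reversing all helicities and using $n_R,\kappa_R$.

\begin{table}[htb]
\centering
\caption{The helicity amplitudes for $e^-e^+\to V\bar V$, adapted
from~\cite{hpz}.}
\begin{tabular}{|c|c|c|c|}\hline\hline
$(\tau,\tau')$ & $d$ & $S/d$ & $T/d$\\ \hline\hline
$(\pm,\mp)$ & $\frac12(1\mp x)\sin\vartheta$ & $0$ & $-2\sqrt2/D$\\ \hline
$(\pm,\pm)$ & $\sin\vartheta/\sqrt2$ & $-\beta$ & $(1-y/D)/\beta$\\ \hline
$(0,0)$ & $\sin\vartheta/\sqrt2$ & $-\beta(2+y)/y$ & $2(1/y-y/D)/\beta$\\ \hline
$(\pm,0),\ (0,\mp)$ & $\frac12(1\mp x)$ & $-2\beta/\sqrt y$ &
$2\,[1-y(1\pm\beta)/D]/(\beta\sqrt y)$\\ \hline
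\end{tabular}
\end{table}

Let $\sigma_L$ and $\sigma_R$ denote the cross sections for the initial states
$e^-_Le^+_R$ and $e^-_Re^+_L$, and let $\sigma$ be the unpolarized one. Then
\be
\sigma_{L,R}=\frac{\beta\sigma_0}{4}\,F_{L,R},\qquad
\sigma=\frac{\beta\sigma_0}{16}\,(F_L+F_R),\qquad
\sigma_0=\frac{\pi\alpha^2}{s_W^4\,s},
\ee
where $F_{L,R}$ are the corresponding values of
$F(n,\xi)=\int_{-1}^1dx\,|nT+\kappa S|^2$. The norm includes the sum over the
nine helicity states. Table~2 gives the sums familiar from $W$ pair
production~\cite{abb}:
\begin{align}
|S|^2&=u\left[\Omega+\tfrac32(1-x^2)\right],\qquad
|T|^2=\Omega+\frac{8u(1-x^2)}{D^2},\qquad
\Omega=\frac8y+\frac{2u(1-x^2)}{y^2},
\label{ST}\\
|T+S|^2&=\frac{8y}{D}+u(1-x^2)\left(\frac8{D^2}-\frac4D+\frac32\right).
\end{align}
With $\Lambda=\frac1{2\beta}\ln\frac{1+\beta}{1-\beta}$, the integrals over
$[-1,1]$ that we need are
\begin{align}
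\int\frac{dx}{D}&=2\Lambda,&
\int\frac{1-x^2}{D^2}\,dx&=\frac{(1+u)\Lambda-1}{u},\nonumber\\
\int\frac{1-x^2}{D}\,dx&=\frac{1+u-y^2\Lambda}{2u},&
\int\frac{(1\mp x)^2}{D}\,dx&=\frac{(1\mp\beta)^4\Lambda-1-u\pm4\beta}{2u}.
\label{ints}
\end{align}
They reproduce the known expression~\cite{abb}
\be
F(1,0)=(16+8y+2y^2)\Lambda-10 .
\label{F10}
\ee

We now separate the $J=1$ wave. Define $c(u)$ by
\be
y\Lambda=1-\tfrac23u-\tfrac23u^2c,\qquad\mbox{that is,}\qquad
c=\sum_{j\ge0}\frac{3u^j}{(2j+3)(2j+5)} .
\ee
In each of the seven states with $|\tau-\tau'|\le1$, the function $d$ is the
$J=1$ Wigner function, and $\int d^2dx=\frac23$. The $J=1$ part of the amplitude
is obtained by replacing $1/D$ with its average in the weight $\frac32d^2$.
Labelling the averages by $\tau-\tau'$, we get from (\ref{ints})
\be
1-\langle D^{-1}\rangle_0=\frac u4(1-yc),\qquad
1-(1\pm\beta)\langle D^{-1}\rangle_{\pm1}
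=\frac u8\left[3\mp\beta+c(1\mp\beta)^3\right].
\ee
Hence the $J=1$ part of $nT+\kappa S$ is $\beta d/4$ times
\be
\begin{array}{ll}
y\,[\,n(1-yc)-\xi\,] & \mbox{for }(\pm,\pm),\\
(2+y)(2n-\xi)-2ny^2c & \mbox{for }(0,0),\\
\sqrt y\,\{n[3\mp\beta+c(1\mp\beta)^3]-2\xi\}\quad
& \mbox{for }(\pm,0),\ (0,\mp).
\end{array}
\ee
The rest of the amplitude is orthogonal to this part and comes from $T$ alone.
We arrive at the decomposition
\be
F(n,\xi)=n^2F_*+K(n,\xi),
\label{dec}
\ee
in which the $J=1$ term is a sum of squares,
\begin{align}
K(n,\xi)=\frac{u}{24}\Big\{&2y^2\,|n(1-yc)-\xi|^2
+|(2+y)(2n-\xi)-2ny^2c|^2\nonumber\\
&+4y\,|n(3+c+3uc)-2\xi|^2+4n^2uy\,(1+3c+uc)^2\Big\},
\label{K}
\end{align}
and the sum of all waves with $J\ge2$ depends only on the velocity:
\be
F_*=(16+8y+2y^2)\Lambda-10-K(1,0).
\label{Fstar}
\ee
Without lepton exchange, (\ref{dec}) reduces to
\be
F(0,\xi)=\frac{uP}{24}\,|\xi|^2,\qquad P=4+20y+3y^2 .
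\label{F0}
\ee

To estimate these functions we first bound $c$. Its series gives
\[
(5-3u)\,c=1+\sum_{j\ge1}\frac{6(2j-5)\,u^j}{(2j+1)(2j+3)(2j+5)} .
\]
The coefficients in the sum are negative for $j\le2$ and positive for $j\ge3$.
They add up to zero, because $c(1)=\frac12$. Replacing every $u^j$ by $u^3$ can
only increase the sum, and it makes the sum vanish. Thus
\be
0<c\le\frac1p,\qquad p=2+3y=2u+5y .
\ee
Using also $u(6+2y)^2\le36$, we obtain
\be
yc\le\frac15,\qquad 3\le3+c+3uc\le2+\frac6p,\qquad
u(1+3c+uc)^2\le\frac{36}{p^2}.
\label{cb}
\ee
Moreover $p^2\ge40uy$ and $p/(uy)=2/y+5/u\ge(\sqrt2+\sqrt5)^2$, so that
\be
\frac{uy}{p^2}\le\frac1{40},\qquad \frac{uy}{p}<0.0751 .
\label{pb}
\ee
Inserting (\ref{cb}) and (\ref{pb}) into (\ref{K}) yields
\be
24K(1,0)\le u(16+32y+6y^2)+\frac{96uy}{p}+\frac{288uy}{p^2}
<54u-44u^2+6u^3+14.41 .
\label{K10}
\ee

The expansion of (\ref{F10}) begins
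$16-\frac{10}3u+\frac{16}5u^2+\frac{208}{105}u^3$. For $k\ge2$ the coefficient
of $u^k$ is $\frac{26}{2k+1}-\frac{12}{2k-1}+\frac2{2k-3}>0$, so the higher
terms may be dropped in a lower bound. Subtracting (\ref{K10}) and using
$u^3\ge u^2-u/4$, we find
\[
F_*>15.39-5.59u+5.03u^2+1.73u^3\ge15.39-6.03u+6.76u^2 .
\]
The minimum of the last quadratic exceeds $14.04$. Therefore, at every energy,
\be
F_*>14 .
\label{14}
\ee

Any spin-one exchange in the $s$ channel contributes only to $J=1$. The
inequality $F\ge n^2F_*$ is thus unaffected by the mass, width and mixing of the
$Z_2$, by additional neutral bosons, and by arbitrary complex anomalous TGC's.
It needs only the lepton exchange diagram with its gauge coupling. We conclude
that
\be
\sigma(e^+e^-\to V\bar V)\ \ge\ (n_L+n_R)\,\frac{F_*}{16}\,\beta\sigma_0
\ \ge\ \frac78\,(n_L+n_R)\,\frac{\pi\alpha^2\beta}{s_W^4\,s}.
\label{floor}
\ee
The function $F_*$ cannot be improved under these assumptions. The seven form
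factors of the general vertex correspond one to one to the seven $J=1$
amplitudes~\cite{hpz}, so at any given energy they can be chosen to cancel that
wave.

\subsection{Production in the minimal model}

From (\ref{nmin}) and (\ref{dec}) we have at once
\be
F_R^{\mn}(Y)\ge F_*,\qquad F_L^{\mn}(X)+F_R^{\mn}(X)\ge2F_* .
\label{minlow}
\ee
These inequalities also hold on the $Z_2$ resonance, and they do not use the
relation between $m_2$ and $M$.

Left-handed electrons produce $Y^+Y^-$ only through the $s$ channel. Since
$uP\le4+16y-17y^2<8$, Eqs.~(\ref{F0}) and (\ref{ximin}) give
\be
F_L^{\mn}(Y)<\frac{4}{3(3-\epsilon)^2}
\left(\frac{s+\epsilon m_2^2}{s-m_2^2}\right)^2 .
\label{minup}
\ee
The $Z_2$ width is neglected in (\ref{minup}), which we use only away from the
resonance.

\subsection{Production in the model with RH neutrinos}

For $Y^+Y^-$ production by left-handed electrons, $n=1$ and
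$\frac12\le\xi\le1$ by (\ref{xirh}). According to (\ref{cb}), the three moduli
in (\ref{K}) are then at most $\frac12$, $\frac32(2+y)$ and $1+6/p$. Hence
\[
24K(1,\xi)\le u\left(9+13y+\tfrac{11}4y^2\right)
+\frac{48uy}{p}+\frac{288uy}{p^2}.
\]
The first term is at most $9+4y-10y^2\le9.4$. By (\ref{pb}) the other two are
at most $3.605$ and $7.2$. We obtain the two-sided bound
\be
F_*\le F_L^{\rh}(Y)<F_*+0.842 .
\label{rhL}
\ee

The remaining three channels have $n=0$. Using $y^3\ge y^2-y/4$ we have
\[
0.18\,(8-3y)^2-uP=7.52-24.64y+18.62y^2+3y^3\ge7.52-25.39y+21.62y^2 .
\]
This quadratic has a negative discriminant, so $uP<0.18\,(8-3y)^2$. Together
with (\ref{Phib}) it follows that $uP\Phi^2/24<1.08\,(1+\epsilon)^2$.
Multiplying by the bounds on $q^2$ in (\ref{xirh}) gives
\be
F_R^{\rh}(Y)<0.12\,(1+\epsilon)^2,\qquad
F_L^{\rh}(X)+F_R^{\rh}(X)<0.24\,(1+\epsilon)^2 .
\label{rhR}
\ee
No lepton is exchanged in these channels, so (\ref{rhR}) also holds when the
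third neutral lepton is heavy.

\subsection{Production in models with heavy exotic fermions}

For general $b$ the lepton $E$ is heavy. The vertices are chiral, so its mass
enters only the denominator of the propagator. In (\ref{amp}) one must then
replace $T$ by $fT$, where
\be
f(t)=\sum_j|U_j|^2\,\frac{t}{t-m_{E_j}^2}
\ee
and the $U_j$ are mixing matrix elements. The waves with $J\ge2$ disappear as
$m_{E_j}\to\infty$, and (\ref{floor}) no longer applies. We now derive a bound
that holds for every function $f$.

At a fixed angle, regard $S$ and $T$ as vectors in the nine-dimensional helicity
space. Let $S_\perp$ be the component of $S$ orthogonal to $T$. Lepton exchange
cannot cancel this component, so
\be
|fT+\kappa S|^2\ge|\kappa|^2|S_\perp|^2 .
\ee
Let $T'$ be the part of $T$ in the states $(\pm,\mp)$, for which
$|T'|^2=4(1-x^4)/D^2$. Since $S$ vanishes in these states, the Schwarz
inequality gives $(S\cdot T)^2\le|S|^2(|T|^2-|T'|^2)$. This means that
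$|S_\perp|^2\ge|S|^2|T'|^2/|T|^2$. In (\ref{ST}) we use $\Omega\ge8/y$ and
$D=1-x^2+(x-\beta)^2\ge1-x^2$. They give $|S|^2\ge u\Omega$ and
$|T|^2\le\Omega(1+uy/D)$. Therefore
\be
G\equiv\int|S_\perp|^2dx\ \ge\ 4u\int\frac{(1-x^4)\,dx}{D(D+uy)}
\ \ge\ \frac{4uI^2}{\frac85+uyI},\qquad I=\int\frac{1-x^4}{D}\,dx ,
\label{G}
\ee
where the last step is the Schwarz inequality with weight $(1-x^4)/D$.

To bound $I$, expand $1/D$ in Chebyshev polynomials,
$1/D=\sum_{k\ge1}\beta^{k-1}\sin k\vartheta/\sin\vartheta$. Integrating term by
term, we find
\[
I=\sum_{k=1,3,5,\dots}\frac{8(10-k^2)\,\beta^{k-1}}{k(k^2-4)(k^2-16)} .
\]
All terms after the first are negative. So $I$ is at least its value at
$\beta=1$, which is $\frac12\int(1+x)(1+x^2)dx=\frac43$. The right side of
(\ref{G}) increases with $I$, and $uy\le\frac14$. Together with (\ref{ST}) this
gives
\be
G\ge\frac{320}{87}\,u>\frac{18}5\,u,\qquad H\equiv\int|S|^2dx\ge18u .
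\ee

For left-handed electrons $V_1$ has $n=0$ and $V_2$ has $n=1$, so
$F_L(V_1)=|\kappa_1|^2H$ and $F_L(V_2)\ge|\kappa_2|^2G$. From here to the end of
this subsection we neglect the electroweak VEVs. Then $V_1$ and $V_2$ are
degenerate, and $\MM$ annihilates the vector $r_2-r_1=(-1,0,0)$.
Equation~(\ref{kappa}) gives $\kappa_2-\kappa_1=1$, because the $Z_2$ couples
equally to the two members of the doublet. Hence
\[
F_L(V_1)+F_L(V_2)\ge\frac{|\kappa_2-\kappa_1|^2}{1/H+1/G}>3u .
\]
Right-handed electrons can only add to the rate, and we conclude that
\be
\sigma(V_1\bar V_1)+\sigma(V_2\bar V_2)>
\frac3{16}\,\frac{\pi\alpha^2\beta^3}{s_W^4\,s}.
\label{all}
\ee
This holds for every $b$, for any mass and width of the $Z_2$, and for any
masses and mixing of the exotic leptons. The power $\beta^3$ is optimal, since it
is the threshold behaviour for $f=0$.

The same argument applies to a light quark and its antiquark, with $V$ and
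$\bar V$ interchanged for an antitriplet. If mixing between triplet and
antitriplet generations is neglected, (\ref{all}) therefore holds for the
partonic cross section at a hadron collider, with a colour factor $\frac13$.

\section{Discussion and numerical values}

We compare the two models at the same energy and the same bilepton mass
$M\ge4m_W$. Then $0.12\,(1+\epsilon)^2<0.136$. Combining (\ref{14}),
(\ref{minlow}), (\ref{rhL}) and (\ref{rhR}), and noting that
$0.842+0.136<0.07\times14$, we find {\it at every energy above threshold}
\begin{align}
\sigma^{\rh}(Y^+Y^-)&<1.07\;\sigma^{\mn}(Y^+Y^-),\label{A}\\
\sigma_R^{\mn}(Y^+Y^-)&>100\;\sigma_R^{\rh}(Y^+Y^-),\label{B}\\
\sigma^{\mn}(X^{++}X^{--})&>100\;\sigma^{\rh}(X^0X^{0*}).\label{C}
\end{align}
For masses down to 230~GeV the same steps give the constants $1.08$ and $90$.
For left-handed electrons, (\ref{minup}) and (\ref{rhL}) give
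\be
\sigma_L^{\rh}(Y^+Y^-)>90\left(\frac{s-m_2^2}{s+m_2^2/16}\right)^2
\sigma_L^{\mn}(Y^+Y^-),
\label{D}
\ee
where $m_2$ is the $Z_2$ mass of the minimal model. The factor in (\ref{D})
exceeds $10$ for $\sqrt s\le0.85\,m_2$ and for $\sqrt s\ge1.24\,m_2$. Thus the
model with RH neutrinos does lead by an order of magnitude when the electrons
are left-handed. By (\ref{A}) and (\ref{C}) it never does so with unpolarized
beams.

Table~3 illustrates the bounds by direct evaluation of (\ref{dec}) for
$t_W^2=0.3$ and $\epsilon\to0$. In this case $\xi_R=2\xi_L=4/(3-10y)$ in the
minimal model, and $\Phi=4/(2.7-y)$ with RH neutrinos. The rounded constants in
(\ref{all})--(\ref{D}) are not claimed to be optimal. The table shows, however,
that $14$ in (\ref{14}) cannot be raised to $14.5$, and that $1.07$ in
(\ref{A}) cannot be lowered to $1.01$.

\begin{table}[htb]
\centering
\caption{The reduced cross sections $F$ for $s_W^2=3/13\simeq0.231$ and
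$M\gg m_W$.}
\begin{tabular}{|l|c|c|c|c|}\hline\hline
 & & $y=0.8$ & $y=0.5$ & $y=0.1$\\ \hline\hline
waves with $J\ge2$ & $F_*$ & 14.92 & 14.42 & 21.20\\ \hline
$Y^+Y^-$, minimal & $F_L$ & 0.029 & 0.307 & 0.226\\
 & $F_R$ & 16.10 & 19.05 & 21.29\\ \hline
$Y^+Y^-$, RH neutrinos & $F_L$ & 15.12 & 14.96 & 21.81\\
 & $F_R$ & 0.073 & 0.091 & 0.048\\ \hline
$X^{++}X^{--}$, minimal & $F_L+F_R$ & 31.85 & 36.04 & 42.83\\ \hline
$X^0X^{0*}$, RH neutrinos & $F_L+F_R$ & 0.172 & 0.216 & 0.114\\ \hline
\end{tabular}
\end{table}

In~\cite{ls} the bilepton mass was varied at a fixed $Z_2$ mass in the TeV
range, whereas (\ref{mass}) ties the two together. One may ask whether a larger
scalar sector could justify such a spectrum. Neglect the electroweak VEVs, and
let the neutral $\mbox{SU(2)}_L$ singlets of representations with Dynkin labels
$(k,l)$ have VEVs $v_{kl}/\sqrt2$. Such a singlet has $T_8^2=(k-l)^2/3$, and
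subtracting this from the Casimir operator gives
$\sum_{a=4}^7T_a^2=k+l+kl$. Hence
\be
m_2^2=\frac{4\rho M^2}{3-b^2t_W^2},\qquad
\rho=\frac{\sum v_{kl}^2\,(k-l)^2}{\sum v_{kl}^2\,(k+l+kl)}\le\max|k-l| .
\ee
For $b=-1$, a spectrum with $m_2\ge1.2$~TeV and $M\le500$~GeV needs $\rho>3.8$.
It therefore requires a representation with $|k-l|\ge4$.

With any number of triplets, sextets and octets we have $\rho\le2$, and then
$0\le\Phi=4\rho/(a-\rho y)\le12/(1+3u)$. Suppose that the exchanged neutrino
remains light. The term linear in $\xi$ in (\ref{K}) is negative, so
$K(1,\xi)\le K(1,0)+K(0,\xi)$ for $\xi\ge0$. Equation~(\ref{K10}) gives
$K(1,0)<1.4$. The two terms $K(0,\xi_{L,R})$ add up to at most
$\frac43uP/(1+3u)^2\le3$. The ratio in (\ref{A}) thus stays below
$1+4.4/14<\frac43$ for all these scalar sectors.

The two models remain well separated with partial polarization. For beam
polarizations $P_-$ and $P_+$, the weights of $\sigma_R$ and $\sigma_L$ are
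proportional to $(1+P_-)(1-P_+)$ and $(1-P_-)(1+P_+)$. For
$(P_-,P_+)=(0.8,-0.3)$ our bounds give, at every energy,
\be
\frac{\sigma^{\mn}(Y^+Y^-)}{\sigma^{\rh}(Y^+Y^-)}>
\frac{2.34\,F_*}{0.14\,(F_*+0.842)+2.34\times0.136}>13 .
\ee
The rates themselves are sizeable. For $\alpha=1/128$ and $s_W^2=0.231$ one has
$\sigma_0\simeq1.40\ {\rm pb}\times({\rm TeV}^2/s)$. At $\sqrt s=3$~TeV and
$M=1.4$~TeV, Eq.~(\ref{floor}) guarantees more than $48$~fb for $Y^+Y^-$ in
either model, and twice that for $X^{++}X^{--}$. All these statements concern
Born cross sections. Radiative corrections, bilepton widths and acceptance
cuts are not included.

In summary, the unpolarized $Y^+Y^-$ rate has the same lower bound in the two
models, and the model with RH neutrinos stays within $7\%$ of it. The models
differ in which electron chirality produces the bileptons. A right-handed
electron beam separates them by more than two orders of magnitude at every
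energy.

\end{document}
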